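# Almost sure large deviations for random projections of proportional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Liao and Ramanan proved large deviation principles (LDPs) for the empirical measure of the coordinates of a random $k_n$-dimensional projection of an $n$-dimensional random vector, with probabilities averaged over the projection. We prove LDPs that hold for almost every sequence of projections. The main result concerns the linear regime $k_n/n\to\lambda\in(0,1]$. It applies to exchangeable vectors whose empirical measure and norm satisfy a joint LDP at speed $n$, including subgaussian product measures, superquadratic Orlicz balls and mean-field Gibbs measures. Unlike the averaged rate function, the almost sure one is not determined by the law of the norm. It is expressed through a Parisi-type formula, which we prove, for a bipartite spin glass with a Haar orthogonal coupling matrix. At speeds below $n$, we give conditions under which the two rate functions agree.

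**MSC 2020:** 60F10; 52A23; 82B44.

## 1. Introduction

### 1.1 Motivation and context

Let $X^{(n)}$ be a random vector in $\mathbb R^n$, and let $A_n$ be an independent, Haar distributed $n\times k_n$ matrix with orthonormal columns. Write $L^n$ for the empirical measure of the coordinates of $A_n^TX^{(n)}$. Kim, Liao and Ramanan [KLR, Theorems 2.9 and 2.15] derived LDPs for $L^n$ from an LDP for $|X^{(n)}|/\sqrt n$.

Their results are *annealed*: the probability is also taken over $A_n$. This average erases everything about $X^{(n)}$ except its norm. The central limit theorem that motivates them [ABP], in contrast, concerns a typical fixed projection. Its large deviation counterpart is a *quenched* LDP, in which the matrices are frozen. Lopatto, Ramanan and Xie [LRX] listed as open problems both the quenched theory in the linear regime and a quenched analogue of the asymptotic thin shell condition. We address both, for empirical measures and, in the linear regime, for $\ell_\kappa$ norms with $\kappa\le2$.

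### 1.2 Contributions and outline of the paper

1. *The linear regime (Theorem 2.2).* We obtain a quenched LDP at speed $n$ for every $\lambda\in(0,1]$. The deviations need not be small, and no convexity or sign symmetry is assumed.
2. *A free energy formula (Theorem 2.3).* We compute the limit of $N^{-1}\mathbb E\log\int e^{x_2\cdot Ox_1}$ for Haar $O$, where neither prior is rotation invariant.
3. *Lower speeds (Theorem 2.1).* When the norm deviates at a speed $s_n\ll k_n$, the annealed LDP is automatically quenched. In the other sublinear cases, an overlap condition suffices.

Together these settle the linear regime for all $\ell_p^n$ balls, $1\le p\le\infty$. The rate function in Theorem 2.2 is variational, and we do not have a closed form for it. We do not treat constant $k_n$.

Section 3 gives examples, and Section 4 proves the LDPs assuming Theorem 2.3. That theorem is proved in Sections 5 and 6.

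### 1.3 Summary of prior work

Quenched LDPs for the projected vector were obtained for $k_n=1$ in [GKR], for fixed $k_n$ in [KR], and for $k_n=o(n)$ in [LRX].

Models with orthogonally invariant patterns were studied by the replica method in [SK]. Rigorous formulas at all temperatures are recent. They cover Gaussian couplings [CIM, BCHIM], Gaussian perceptrons (see [CM] and its references), orthogonally invariant quadratic forms of Ising spins [OA1], and the spherical perceptron with bi-orthogonally invariant disorder [OA2]. In particular, [OA1] gives the quenched exponential moments of $|A_n^TX^{(n)}|^2$ for a vector of random signs. The empirical measure requires a distinguished basis on *both* sides of the Haar matrix, a case these works do not cover.

Our proof follows the two-part scheme of [CIM], also used in [OA1]. One bound enforces the Ghirlanda–Guerra identities at a maximizing perturbation, an idea of Mourrat [Mo]. The other combines the cavity method [ASS] with concavity of the one-block functional. The use of permutation classes and the concavity they provide come from [BCHIM]. The steps particular to our problem are the exchange of spin blocks for spheres in adaptively chosen fields (Lemma 5.2 and Section 6.4), and a cavity computation that uses empty coordinates on both sides (Section 6.3).

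### 1.4 Basic definitions

We use the terminology of [DZ] and abbreviate "good rate function" to GRF. A *quenched LDP* means that, for almost every $(A_n)$, the conditional laws satisfy an LDP with a nonrandom GRF. The dependence between different $n$ is arbitrary.

Write $\gamma_c$ for the centered Gaussian law of variance $c^2$, $H(\cdot|\cdot)$ for relative entropy, and $M_2$ for the second moment. The space $\mathcal P_\kappa(\mathbb R)$ carries the Wasserstein metric $\mathcal W_\kappa$. The *profile* of $x\in\mathbb R^\ell$ is
$$\tau(x)=\Big(\frac1\ell\sum_i\delta_{x_i},\frac{|x|}{\sqrt\ell}\Big)\in\mathcal K:=\{(\mu,t):t\ge0,\ M_2(\mu)\le t^2\}.$$
Give $\mathcal K$ the metric $\mathcal W_1(\mu,\mu')+|t-t'|$. The sets $\{t\le R\}$ are compact, and the projection $\mathcal K\to\mathcal P_\kappa(\mathbb R)$ is continuous for $\kappa<2$.

## 2. Main results

### 2.1 Assumptions

The first assumption is that of [KLR].

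**Assumption A.** The sequence $|X^{(n)}|/\sqrt n$ satisfies an LDP at speed $s_n$ with GRF $J_X$.

**Assumption E.** The coordinates of $X^{(n)}$ are exchangeable, and $\tau(X^{(n)})$ satisfies an LDP in $\mathcal K$ at speed $n$ with GRF $J$.

**Assumption O.** If $\tilde X^{(n)}$ is an independent copy of $X^{(n)}$, then for every $\varepsilon>0$,
$$k_n^{-1}\log\mathbb P(|X^{(n)}\cdot\tilde X^{(n)}|>\varepsilon n)\to-\infty.$$

Assumption O is an exponential form of the near-orthogonality condition of Diaconis and Freedman [DF].

### 2.2 Results at speeds below $n$

**Theorem 2.1.** *Suppose that $k_n/\log n\to\infty$ and that Assumption A holds.*

1. *If $s_n\ll k_n$, then $\tau(A_n^TX^{(n)})$ satisfies a quenched LDP at speed $s_n$. The GRF equals $J_X(c)$ at $(\gamma_c,c)$ and is infinite elsewhere. Here $k_n$ may grow linearly.*
2. *Suppose that $k_n\ll n$, that $J_X$ has a unique minimizer $m>0$, and that Assumption O holds. Then $L^n$ satisfies a quenched LDP in $\mathcal P_\kappa(\mathbb R)$, $\kappa\in[1,2)$, at speed $k_n$ in each of the following cases. If $s_n\gg k_n$, the GRF is $H(\cdot|\gamma_m)$. If $s_n=k_n$, it is $\inf_{c\ge0}\{H(\cdot|\gamma_c)+J_X(c)\}$.*

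### 2.3 Results in the linear regime

For $\mathbf z=(\mu,t)\in\mathcal K$, let $c\mathbf z$ denote its dilation by $c$, and put
$$e(\mathbf z)=t^2-M_2(\mu),\qquad \mathbf z*\gamma_\beta=\big(\mu*\gamma_\beta,\sqrt{t^2+\beta^2}\big),\qquad \mathcal H_\beta(\mathbf z)=H(\mu|\gamma_\beta)+\frac{e(\mathbf z)}{2\beta^2}.$$
With the continuous function $\mathcal F_\lambda$ of (2.3) below, define
$$\mathbb I_{\lambda,\beta}(\mathbf w)=\inf_{\mathbf z=(\mu,t),\,\mathbf w'}\Big\{J(\mathbf z)+\frac{t^2}{2\beta^2}+\lambda\mathcal H_\beta(\mathbf w)+(1-\lambda)\mathcal H_\beta(\mathbf w')-\mathcal F_\lambda(\beta^{-2}\mathbf z,\mathbf w,\mathbf w')\Big\}.$$
When $\lambda=1$, the variable $\mathbf w'$ is omitted throughout.

**Theorem 2.2 (linear, $k_n\sim\lambda n$).** *Suppose that Assumption E holds and that $k_n/n\to\lambda\in(0,1]$. Set*
$$\mathbb I_\lambda(\mathbf w)=\sup_{\beta>0}\mathbb I_{\lambda,\beta}(\mathbf w*\gamma_\beta).$$
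*For $\kappa\in[1,2)$, the sequence $L^n$ satisfies a quenched LDP in $\mathcal P_\kappa(\mathbb R)$ at speed $n$, with GRF $\nu\mapsto\inf\{\mathbb I_\lambda(\nu,t):(\nu,t)\in\mathcal K\}$.*

*If $\lambda<1$ or $k_n=n$, then $\tau(A_n^TX^{(n)})$ satisfies a quenched LDP in $\mathcal K$ with GRF $\mathbb I_\lambda$. In that case, by contraction, $n^{-1/\kappa}\|A_n^TX^{(n)}\|_\kappa$ satisfies a quenched LDP for every $\kappa\in[1,2]$.*

An assumption on the norm alone cannot suffice. The uniform laws on $\{\pm1\}^n$ and on $\sqrt n\,S^{n-1}$ have the same annealed rate function, and it takes all values in $[0,\infty)$. For the sphere this is also the quenched rate function. For the cube, nonzero probabilities are at least $2^{-n}$, so the quenched rate takes no value in $(\log2,\infty)$. A sequence alternating between the two therefore has no quenched LDP.

We now define $\mathcal F_\lambda$. Fix a *grid* $0=m_0<m_1<\dots<m_{d+1}=1$. A *path* is a sequence $0=h_0\le h_1\le\dots\le h_{d+1}$. We identify it with the function equal to $h_j$ on $[m_j,m_{j+1})$ and to $h_{d+1}$ at $1$. Put
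$$\delta_jh=h_j-h_{j-1},\qquad \hat h_j=\sum_{i>j}m_i\delta_ih,\qquad [q,h]=q(1)h(1)-\int_0^1qh.$$
The map $h\mapsto(\hat h_j)_{0\le j\le d}$ is a bijection onto the nonnegative nonincreasing sequences. Operations on such sequences are entrywise. For $f=(f_0,\dots,f_d)$, set $f_{d+1}=0$ and
$$\mathsf Tf=\sum_{j=1}^{d+1}\frac{f_{j-1}-f_j}{m_j}=\frac{f_0}{m_1}-\sum_{j=1}^dw_jf_j,\qquad w_j=\frac1{m_j}-\frac1{m_{j+1}}>0.\tag{2.1}$$

Given $\varphi:\mathbb R^K\to\mathbb R$ and a standard Gaussian vector $g$, set $\varphi_{d+1}=\varphi$ and
$$\varphi_{j-1}(z)=m_j^{-1}\log\mathbb E\exp\big(m_j\varphi_j(z+\sqrt{\delta_jh}\,g)\big).\tag{2.2}$$
For a probability measure $P$ on $\{|\sigma|^2=Ka\}$, take $\varphi(z)=\log\int e^{\sigma\cdot z}dP(\sigma)$. For paths $q$ with $q(1)=a$, define
$$\Psi_P(h)=\varphi_0(0)/K,\qquad S_P(q)=\sup_h\{\Psi_P(h)-\tfrac12[q,h]\}.$$

Call $P$ a *block prior* if it is uniform on an orbit, with at least two points, of a finite group of orthogonal maps, and its last coordinate vanishes. Let $P_1,P_2$ be block priors on $\mathbb R^K$, with parameters $a_1,a_2$. A pair of paths $(h^1,h^2)$ is *admissible* if $\hat h^1_d,\hat h^2_d>0$, $\hat h^1_0\hat h^2_0<1$, and the paths defined by
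$$\hat q^1=\frac{\hat h^2}{1-\hat h^1\hat h^2},\qquad \hat q^2=\frac{\hat h^1}{1-\hat h^1\hat h^2}$$
satisfy $q^s(1)=a_s$. Superscripts on paths are labels. For such a pair, put
$$\mathsf P(h^1,h^2)=\sum_{s=1}^2\big\{S_{P_s}(q^s)+\tfrac12[q^s,h^s]\big\}+\tfrac12\mathsf T\log(1-\hat h^1\hat h^2).$$

**Theorem 2.3.** *Let $O$ be Haar distributed on $O(N)$. Let $\rho_s$ be the law of $\lfloor N/K\rfloor$ independent blocks with law $P_s$, completed by zeros to a vector in $\mathbb R^N$. Then*
$$\lim_{N\to\infty}\frac1N\mathbb E\log\iint e^{x_2\cdot Ox_1}d\rho_1(x_1)\,d\rho_2(x_2)=\mathsf F(P_1,P_2):=\inf\mathsf P(h^1,h^2),$$
*where the infimum is over all grids and admissible pairs.*

Finally, let $\mathbf z,\mathbf w,\mathbf w'\in\mathcal K$. Choose nonconstant vectors of lengths $K-2$, $K'=\lfloor\lambda(K-2)\rfloor$ and $K-2-K'$. Their empirical measures should converge in $\mathcal W_2$, as $K\to\infty$, to the measure components of $\mathbf z,\mathbf w,\mathbf w'$. Let $v,v',v''$ be independent uniform permutations of these vectors, and let $P_1^K,P_2^K$ be the laws of
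$$\big(v,\sqrt{Ke(\mathbf z)},0\big),\qquad\big(v',v'',\sqrt{K(\lambda e(\mathbf w)+(1-\lambda)e(\mathbf w'))},0\big).$$
Then
$$\mathcal F_\lambda(\mathbf z,\mathbf w,\mathbf w'):=\lim_{K\to\infty}\mathsf F(P_1^K,P_2^K).\tag{2.3}$$
Proposition 4.1 shows that this limit exists and does not depend on the choices.

## 3. Examples satisfying the main assumptions

**Product measures.** Suppose the coordinates are i.i.d. and $\mathbb Ee^{cX_1^2}<\infty$ for some $c>0$. Assumption E follows from Cramér's theorem in the form [KLR, Corollary A.2]. If the coordinates are centered and $k_n\ll n$, conditioning on $\tilde X^{(n)}$ gives Assumption O. This includes the cube.

**Orlicz balls.** Let $V$ be finite, even and convex, vanishing only at $0$, with $V(x)/x^2\to\infty$. For the uniform law on $\{\sum V(x_i)\le n\}$, the empirical measure satisfies an LDP in the weak topology [FP]. Since $M_2$ is weakly continuous on $\{\int V\,d\mu\le1\}$, Assumption E holds. Assumption O holds for $k_n\ll n$: coordinates above a large constant contribute at most $\varepsilon n/2$ to the scalar product, and Hoeffding's inequality applies to the signs of the others.

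**Scaled $\ell_p^n$ balls.** The cases $2<p\le\infty$ are covered above. For $p=2$, quenched and annealed laws coincide. For $p<2$, Assumption A holds with $s_n=n^{p/2}$ [KLR, Section 3.2], so Theorem 2.1 applies whenever $k_n\gg n^{p/2}$.

**Gibbs measures.** The measures of [KLR, Section 3.4] are exchangeable, and their empirical measures satisfy an LDP in $\mathcal W_2$. Hence Assumption E holds.

**Isotropic log-concave vectors.** The probabilities of $\big||X^{(n)}|-\sqrt n\big|>\varepsilon\sqrt n$ and of $|X^{(n)}\cdot\tilde X^{(n)}|>\varepsilon n$ are $O(e^{-c(\varepsilon)\sqrt n})$, by [GM] and the exponential tails of linear functionals. So for $\log n\ll k_n\ll\sqrt n$, the quenched LDP holds with the universal rate $H(\cdot|\gamma_1)$.

## 4. Proofs of the LDPs for the random projections

We write $X,A,k$ for $X^{(n)},A_n,k_n$.

### 4.1 Proof of Theorem 2.1

*Part 1.* Put $t=|X|/\sqrt n$ and fix $\varepsilon,R>0$. Consider the event that $t\le R$ and that $\tau(A^TX)$ is more than $\varepsilon$ away from $(\gamma_t,t)$. By rotation invariance and the theorems of Sanov and Cramér, its annealed probability is at most $e^{-2ck}$ for large $n$. By Markov's inequality and Borel–Cantelli, its conditional probability is almost surely eventually at most $e^{-ck}$. Thus the two sequences are almost surely exponentially equivalent at speed $s_n$, and the claim follows by contraction.

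*Part 2.* The annealed LDP is [KLR, Theorem 2.9]. Exponential tightness passes to the conditional laws by Markov's inequality and Borel–Cantelli. By Bryc's lemma and separability, it remains to compare the quenched and annealed Laplace functionals of a fixed bounded Lipschitz function $F$ on $\mathcal P_\kappa(\mathbb R)$. We may restrict to $|X|\le R\sqrt n$ with $R$ large.

Write $A=G(G^TG)^{-1/2}$ with $G$ Gaussian. Since $\mathbb P(\|A-G/\sqrt n\|>\varepsilon)\le e^{-cn}$ for large $n$, we may replace $A$ by $G/\sqrt n$. Let $\phi(x)$ be $e^{kF}$ evaluated at the empirical measure of $G^Tx/\sqrt n$, and let $Z=\mathbb E[\phi(X);|X|\le R\sqrt n\mid G]$.

If $|x\cdot x'|\le\varepsilon^2n$, moving one of the two vectors by at most $\varepsilon\sqrt n$ makes them orthogonal, and so makes the two values of $\phi$ independent. This move changes $\log\phi$ by at most $C\varepsilon k$, outside an event of probability $e^{-10\|F\|_\infty k}$. The remaining pairs are negligible by Assumption O. Hence $\mathbb EZ^2\le e^{o(k)}(\mathbb EZ)^2$, and Paley–Zygmund gives $\mathbb P(Z\ge\mathbb EZ/2)\ge e^{-o(k)}$.

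Since $\log Z$ is $C\sqrt k$-Lipschitz in $G$, Gaussian concentration and Jensen's inequality now give $\log Z-\log\mathbb EZ=o(k)$ almost surely. ∎

### 4.2 The free energy of permutation classes

Let $A^T$ consist of the first $k$ rows of a Haar matrix $O$, and split $y\in\mathbb R^n$ as $(y',y'')\in\mathbb R^k\times\mathbb R^{n-k}$. If $\lambda=1$, take $k=n$ and omit $y''$. For a probability measure $\rho$ on pairs of vectors, put
$$f(\rho)=\frac1n\log\int e^{y\cdot Ox}d\rho(x,y).$$
Let $f_n(x,y)$ be its value when $x,y',y''$ are permuted uniformly and independently.

**Proposition 4.1.** *The function $\mathcal F_\lambda$ is well defined and continuous. Almost surely, for every $R$,*
$$\sup_{|x|,|y|\le R\sqrt n}\big|f_n(x,y)-\mathcal F_\lambda(\tau(x),\tau(y'),\tau(y''))\big|\to0.$$

*Proof.* For measures supported in this ball, $f(\rho)$ is $R^2$-Lipschitz in $O$. Every $\rho$ used below is invariant under some reflection of $x$. Concentration on $SO(n)$ therefore gives, uniformly in $\rho$,
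$$\mathbb P(|f(\rho)-\mathbb Ef(\rho)|>\varepsilon)\le2e^{-c(\varepsilon,R)n}.\tag{4.1}$$

*Step 1: a comparison.* Suppose that $\rho$ and $\tilde\rho$ are each uniform on an orbit of a finite group of pairs of orthogonal maps. Then, for any coupling,
$$|\mathbb Ef(\rho)-\mathbb Ef(\tilde\rho)|\le Rn^{-1/2}\,\mathbb E(|x-\tilde x|+|y-\tilde y|).\tag{4.2}$$
Indeed, the Gibbs measure $G$ of $\rho$ satisfies $nf(\rho)=\int y\cdot Ox\,dG-H(G|\rho)$, and $\mathbb EG=\rho$ by symmetry. Apply the coupling kernel to $G$, and use the result in the Gibbs variational formula for $\tilde\rho$. Relative entropy decreases, which gives one inequality. Exchanging the two measures gives the other.

*Step 2: large coordinates.* Suppose the profiles of $x_n,y_n',y_n''$ converge to $\mathbf z,\mathbf w,\mathbf w'$. After we remove the $o(n)$ largest coordinates of each vector, for a suitable choice of $o(n)$, the empirical measures converge in $\mathcal W_2$. The removed parts of $x_n$ and $y_n$ have squared norms $ne(\mathbf z)+o(n)$ and $n(\lambda e(\mathbf w)+(1-\lambda)e(\mathbf w'))+o(n)$.

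Condition on the positions and order of the removed coordinates. This writes the permutation measure as a mixture of measures $\rho$, all with the same $\mathbb Ef(\rho)$. There are $e^{o(n)}$ possible supports for the removed parts, and on each support an $\varepsilon\sqrt n$-net of size $e^{o(n)}$. By (4.1), with high probability all the values $f(\rho)$ are close to their common mean. Thus $\mathbb Ef_n(x_n,y_n)=\mathbb Ef(\rho)+o(1)$.

*Step 3: blocks.* Let $\rho^K$ be the product of the priors of Theorem 2.3 for $P_1^K,P_2^K$, with $N=n$. We may permute and rotate either vector without changing $\mathbb Ef(\rho^K)$. Do this so that the deterministic parts match the removed parts in $\rho$ up to $o(\sqrt n)$, and the permuted parts occupy the same coordinates as in $\rho$, with $O(n/K)$ exceptions.

Consider a uniformly permuted vector in $\mathbb R^\ell$ whose empirical measure tends to $\mu$ in $\mathcal W_2$. Matching ranks couples it to an i.i.d. sample from $\mu$ at mean squared cost $o(\ell)$. Apply this to the permuted parts of $\rho$ and to each block of $\rho^K$. Then (4.2) and Theorem 2.3 give
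$$\lim_{K\to\infty}\limsup_{n\to\infty}|\mathbb Ef_n(x_n,y_n)-\mathsf F(P_1^K,P_2^K)|=0.$$
So both sequences converge, to the same limit. This holds for every sequence with convergent profiles, and every triple is the limit of such a sequence. Therefore $\mathcal F_\lambda$ is continuous and the means converge uniformly on the ball.

*Step 4: uniformity.* Rounding all coordinates to $\varepsilon\mathbb Z$ changes $f_n$ by $O(\varepsilon)$. Up to permutations, there are only $(n+1)^{O(\sqrt n)}$ rounded vectors in the ball. Now apply (4.1) and Borel–Cantelli. ∎

### 4.3 Proof of Theorem 2.2

Fix a sequence of matrices for which Proposition 4.1 holds. Let $Y=OX+\beta g$, with $g$ an independent standard Gaussian vector. The density of $(X,Y)$ with respect to the law of $(X,\beta g)$ is $\exp(\beta^{-2}y\cdot Ox-|x|^2/2\beta^2)$. By exchangeability, on events defined by profiles we may replace it with
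$$\exp\big(nf_n(\beta^{-2}x,y)-|x|^2/2\beta^2\big).$$
Under the reference law, the three profiles are independent. They satisfy an LDP with GRF $J(\mathbf z)+\lambda\mathcal H_\beta(\mathbf w)+(1-\lambda)\mathcal H_\beta(\mathbf w')$, by Assumption E and [KLR, Corollary A.2]. Proposition 4.1 then gives a weak LDP for the profiles of $X,Y',Y''$. These are exponentially tight because $|Y|\le|X|+\beta|g|$. By contraction, $\tau(Y')$ satisfies an LDP with GRF $\mathbb I_{\lambda,\beta}$.

It remains to remove the noise. Define
$$\underline I(\mathbf w)=-\lim_{\delta\downarrow0}\limsup_n\frac1n\log\mathbb P\big(\tau(A^TX)\in B(\mathbf w,\delta)\mid A\big),$$
and define $\overline I\ge\underline I$ in the same way with $\liminf$.

If $\tau(y_n)\to\mathbf w$, then $\tau(y_n+\beta g')\to\mathbf w*\gamma_\beta$ in probability. Hence $\mathbb I_{\lambda,\beta}(\mathbf w*\gamma_\beta)\le\underline I(\mathbf w)$ for every $\beta$.

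Conversely, $\tau(Y')$ is within $2\beta|g'|/\sqrt k$ of $\tau(A^TX)$. The probability that this exceeds $\delta/3$ decays at an exponential rate that tends to infinity as $\beta\downarrow0$. Also $\mathbf w*\gamma_\beta\to\mathbf w$. Hence $\overline I(\mathbf w)\le\liminf_{\beta\downarrow0}\mathbb I_{\lambda,\beta}(\mathbf w*\gamma_\beta)$.

Thus $\underline I=\overline I=\mathbb I_\lambda$. The LDP follows from [DZ, Theorem 4.1.11] and exponential tightness, and the other assertions follow by contraction. If $\lambda=1$ and $k<n$, then $L^n$ is within $o(1)$ in $\mathcal W_\kappa$ of the empirical measure of $OX$, uniformly on $|X|\le R\sqrt n$. So it satisfies the same LDP as that measure. ∎

## 5. Cascade functionals

### 5.1 Background

Direct computation gives $\mathsf T1=1$, $\mathsf T\hat h=h(1)$, and
$$\mathsf T(\hat q\hat h)=[q,h]=\sum_{j=1}^{d+1}\ell_j(q)\,\delta_jh,\qquad \ell_j(q):=q(1)-\int_{m_j}^1q=\hat q_j+m_jq_j.$$
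By (2.1), $\mathsf Tf\ge f_0$ for nonincreasing $f$. Moreover, if $F(0,0)=0$, then
$$|\mathsf TF(\hat h^1,\hat h^2)|\le\operatorname{Lip}(F)\,(h^1(1)+h^2(1)).\tag{5.1}$$

We use standard facts on Ruelle cascades; see [Pa1, Chapter 2] and [OA1, Section 2]. The cascade of a grid is a random probability measure on the leaves $\alpha\in\mathbb N^d$ of a tree. Independent samples are called replicas, and $\alpha\wedge\alpha'$ is the depth of the last common ancestor. There is an array $\Upsilon$, with unit diagonal and uniform off-diagonal entries, which encodes all grids at once: the indices $j$ with $\Upsilon_{ll'}\in[m_j,m_{j+1})$ have the joint law of $(\alpha^l\wedge\alpha^{l'})_{l\ne l'}$.

A *field with path $h$* is $z=\sum_{j\le d}\sqrt{\delta_jh}\,g_{\alpha|j}+\sqrt{\delta_{d+1}h}\,g$. Here independent standard Gaussians are attached to the vertices, and $g$ is resampled with each replica. Its replica covariance is $h(\Upsilon_{ll'})$. Writing $\langle\cdot\rangle$ for the average over replicas, we have $\mathbb E\log\langle e^{\varphi(z)}\rangle=\varphi_0(0)$.

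Tilting by $e^{\varphi(z)}$ preserves the law of $(\alpha^l\wedge\alpha^{l'})$. It turns the partial sums $Z_j$ of $z$ into a Markov chain, whose $j$th Gaussian step is weighted by $e^{m_j\varphi_j}$. Replicas evolve independently after they branch. The invariance of the tree holds for any tilt built from independent vertex marks that are identically distributed at each level. For such a tilt, the log partition function differs from its conditional mean given the root mark by a term whose $L^1$ norm is bounded in terms of the grid.

Let $q_P(h)$ be the path with entries $K^{-1}\mathbb E|\nabla\varphi_j(Z_j)|^2$ for $1\le j\le d$, and value $a$ at $1$. Its $j$th entry is the mean of $\sigma^1\cdot\sigma^2/K$ given $\alpha^1\wedge\alpha^2=j$. Gaussian integration by parts gives
$$d\Psi_P=\tfrac12[q_P(h),dh].\tag{5.2}$$
So $\Psi_P$ is $a/2$-Lipschitz for the norm $\|h\|=|h(1)|+\int|h|$, and it extends to all bounded nonnegative nondecreasing functions.

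### 5.2 Gaussian and spherical computations

Let the coordinates of $z$ be independent fields, and let $\hat{\mathsf p}_j$ be the diagonal matrix of their transformed paths. If $M$ is symmetric and $\hat{\mathsf p}_0^{1/2}M\hat{\mathsf p}_0^{1/2}\prec I$, then
$$\mathbb E\log\langle e^{z\cdot Mz/2}\rangle=-\tfrac12\mathsf T\log\det(I-\hat{\mathsf p}M).\tag{5.3}$$
Indeed, in (2.2) the Hessian of $\varphi_j$ is $M(I-\hat{\mathsf p}_jM)^{-1}$. Step $j$ adds the constant $-\frac1{2m_j}\log[\det(I-\hat{\mathsf p}_{j-1}M)/\det(I-\hat{\mathsf p}_jM)]$.

In particular, let $\eta,\xi$ be independent $\mathbb R^K$-valued fields with paths $h^1,h^2$, and suppose $\theta^2\hat h^1_0\hat h^2_0<1$. Then
$$\mathbb E\log\langle e^{\theta\xi\cdot\eta}\rangle=-\tfrac K2\mathsf T\log(1-\theta^2\hat h^1\hat h^2).\tag{5.4}$$
After this tilt, the averaged law of one replica of $(\xi,\eta)$ is centered Gaussian. Differentiate (5.4) in $h^1$ as in (5.2), with $\xi$ in the role of the spin. With $\hat q=\hat h^2/(1-\theta^2\hat h^1\hat h^2)$, we obtain, under the tilt,
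$$\mathbb E[\xi^1\cdot\xi^2\mid\alpha^1\wedge\alpha^2=j]=Kq_j,\qquad\mathbb E|\xi|^2=Kq(1).\tag{5.5}$$

Next, let $\varpi_L$ be uniform on $\{|\sigma|^2=La\}\subset\mathbb R^L$. By [Ta, Section 3], as $L\to\infty$,
$$\Psi_{\varpi_L}(h)\to\Psi_\circ(h):=\min_{b>\hat h_0}\tfrac12\{ab-1-\log a-\mathsf T\log(b-\hat h)\}.\tag{5.6}$$
The convergence is locally uniform by the Lipschitz bound. At the unique minimizer, $\hat r=1/(b-\hat h)$ defines a path with $r(1)=a$. Setting $S_\circ(r)=\frac12\mathsf T\log(\hat r/a)$, we have
$$\Psi_\circ(h)=S_\circ(r)+\tfrac12[r,h],\qquad d\Psi_\circ=\tfrac12[r,dh],\qquad m_j\delta_jh=\frac1{\hat r_j}-\frac1{\hat r_{j-1}}\quad(j\le d).\tag{5.7}$$

### 5.3 Comparison of a block with a sphere

For a block prior $P$, the last identity becomes an inequality.

**Lemma 5.1.** *If $r=q_P(h)$, then $\hat r_d>0$ and $m_j\delta_jh\le1/\hat r_j-1/\hat r_{j-1}$ for $1\le j\le d$. The lower bound on $\hat r_d$ is uniform over all grids and paths with $h(1)\le C$.*

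*Proof.* Write $m=m_j$ and $\delta=\delta_jh$, and let $\mathbb E_j$, $\operatorname{Cov}_j$ refer to the $j$th tilted step. Differentiating (2.2) and integrating by parts give
$$\nabla\varphi_{j-1}=\mathbb E_j\nabla\varphi_j,\qquad\nabla^2\varphi_{j-1}=\mathbb E_j\nabla^2\varphi_j+m\operatorname{Cov}_j(\nabla\varphi_j),$$
$$\operatorname{Cov}_j(g,\nabla\varphi_j)=\sqrt\delta\,\nabla^2\varphi_{j-1},\qquad\operatorname{Cov}_j(g)=I+m\delta\nabla^2\varphi_{j-1}.$$
Let $\chi_j=K^{-1}\mathbb E\Delta\varphi_j(Z_j)$, so that $\chi_d=a-r_d$. The first line gives $\chi_j=\hat r_j$ for $j\ge1$, and $\chi_0\le\hat r_0$. The second line and Cauchy–Schwarz give
$$\delta\chi_{j-1}^2\le(1+m\delta\chi_{j-1})(\chi_{j-1}-\chi_j)/m.$$
This rearranges to $m\delta\chi_{j-1}\chi_j\le\chi_{j-1}-\chi_j$, which yields the inequality.

The $j$th step of the chain has drift and mean variance $O(\delta_jh)$, so $\mathbb E|Z_d|^2$ is bounded. The function $\Delta\varphi_d=\Delta\varphi$ is continuous and positive, because $P$ is not a point mass. This bounds $\chi_d$ from below. ∎

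Write $r\succeq q$ if $r(1)=q(1)$ and $\ell_j(r)\le\ell_j(q)$ for all $j$. Put $D_P=S_P-S_\circ$.

**Lemma 5.2.** *Let $q$ be a path with $q(1)=a$ and $\hat q_d>0$.*

1. *The supremum $S_P(q)$ is attained at a path with $\delta_{d+1}h=0$ and $m_j\delta_jh\le1/\hat q_j-1/\hat q_{j-1}$ for $j\le d$. In particular $h(1)\le a/\hat q_d^2$, and refining the grid does not change $S_P(q)$.*
2. *If $r\succeq q$ and $\hat r_d>0$, then $D_P(r)\le D_P(q)$.*
3. *For every path $h$ there is a path $p$, with $\delta_{d+1}p=0$ and $m_j\delta_jp\le1/\hat q_d$, such that*
$$\Psi_P(h)\le\Psi_\circ(h+p)-\tfrac12[q,p]+D_P(q).$$

*Proof.* For a path $r$ with $r(1)=a$, put $e_j=(\ell_j(r)-\ell_j(q))/m_j$. Then
$$e_{d+1}=0,\qquad e_j-e_{j+1}=w_j(\hat r_j-\hat q_j),\qquad m_1e_1=\hat r_0-\hat q_0.\tag{5.8}$$
If $j\le d$ and $e_j\ge0$, then $\hat r_i\ge\hat q_i$ for some $i\in[j,d]$. Consequently $\hat r_j\ge\hat q_d$.

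(1) The objective does not depend on $\delta_{d+1}h$. Maximize it over a large box of increments, and let $r=q_P(h)$ at the maximizer. If $\delta_jh>0$, then $e_j\ge0$ by (5.2), so $m_j\delta_jh\le1/\hat q_d$ by Lemma 5.1. The upper constraints are therefore inactive and the supremum is attained. At the maximizer all $e_i\le0$, with $e_j=0$ whenever $\delta_jh>0$. For such $j$, (5.8) gives $\hat r_j\ge\hat q_j$ and $\hat r_{j-1}\le\hat q_{j-1}$. Apply Lemma 5.1 again.

(2) Let $r^t=(1-t)q+tr$, and let $h^t$ be the maximizer for $r^t$ from (1). The function $t\mapsto S_P(r^t)$ is Lipschitz, with derivative $\frac12[q-r,h^t]$ almost everywhere. Since $\mathsf T(\hat r-\hat q)=0$, the derivative of $S_\circ(r^t)$ is $\frac12[q-r,h^\circ]$, where $\hat h^\circ=1/\hat r^t_d-1/\hat r^t$. By (1), $\delta_jh^t\le\delta_jh^\circ$. The coefficients $\ell_j(q)-\ell_j(r)$ are nonnegative, so $D_P(r^t)$ is nonincreasing.

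(3) Maximize $\Psi_\circ(h+p)-\frac12[q,p]$ over $p$, and let $r$ be the path of (5.7) at $h+p$. The box argument in (1) gives a maximizer with the stated bound, and shows that $r\succeq q$ and $[r,p]=[q,p]$. By (5.7) and (2),
$$\Psi_\circ(h+p)-\tfrac12[q,p]+D_P(q)\ge S_\circ(r)+\tfrac12[r,h]+D_P(r)=S_P(r)+\tfrac12[r,h]\ge\Psi_P(h).\qquad∎$$

We also need the following concavity property, for which see [BCHIM]. Appendix A proves it in the form stated here.

**Lemma 5.3.** *If $P$ is a block prior, then $\Psi_P$ is concave.*

## 6. Proof of the free energy formula

### 6.1 Perturbed systems

A *system* consists of a dimension $N$, a grid, and the following data for $s=1,2$:

- a set $E_s\subset\{1,\dots,N\}$ of *empty* coordinates, with coordinate projection $\Pi_s$;
- a prior for $x_s\in\mathbb R^N$, under which $|x_s|$ is constant and $\Pi_sx_s=0$;
- independent fields $z^{s,i}$, $i\le N$, with paths $p^{s,i}$ satisfying $\delta_{d+1}p^{s,i}=0$.

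A configuration is $\omega=(x_1,x_2,\alpha)$, and its energy is $x_2\cdot Ox_1+\sum_{s,i}z^{s,i}(\alpha)x_{s,i}$. We consider families with a fixed grid in which $|E_s|\ge N/C$, $|x_s|^2\le CN$ and $p^{s,i}(1)\le C$. All estimates are uniform over such a family.

The overlap of two configurations is $R=(Q^1,Q^2,T^1,T^2,\alpha\wedge\alpha')$, where
$$Q^s=\frac{x_s\cdot x_s'}N,\qquad T^1=\frac{\Pi_1O^Tx_2\cdot\Pi_1O^Tx_2'}{|E_1|},\qquad T^2=\frac{\Pi_2Ox_1\cdot\Pi_2Ox_1'}{|E_2|}.$$
Let $B$ bound $\|R\|_1$, and put $t_N=N^{3/4}$. Let $(\vartheta_i,d_i)_{i\ge3}$ run through $(\mathbb Q\cap[0,1])^5\times\mathbb N$, with $1\le d_i\le i$. Given $O$, let $H_i$, $i\ge3$, be independent centered Gaussian processes with covariances $t_N(\vartheta_i\cdot R/B)^{d_i}$. They can be built from independent marks on the vertices of the tree. For $s=1,2$, let $H_s(\omega)=t_NT^s(\omega,\omega)$.

For $u\in[0,4]^{\mathbb N}$, add $\sum_i2^{-i}u_iH_i$ to the energy. Let $Z(u)$ be the partition function, $\langle\cdot\rangle$ the Gibbs average, and $\Phi(u)=\mathbb E\log Z(u)$. Integration by parts gives $|\partial_i\Phi|\le C_02^{-i}t_N$. Set
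$$V=\max_u\Big\{\Phi(u)-4C_0t_N\sum_i2^{-i}(u_i-2)^2\Big\}=\Phi(0)+o(N).$$
Call a sequence of systems and parameters *regular* if all $u_i\in[1,3]$ and, for every $i$ and $\delta\in(0,1)$,
$$\Phi(u+\delta\mathbf e_i)+\Phi(u-\delta\mathbf e_i)-2\Phi(u)\le t_N(C\delta^2+o(1)).\tag{6.1}$$
Maximizers in the definition of $V$ are regular. They remain regular for any other system whose function $\Phi$ differs by $O(1)$, uniformly in $u$.

**Lemma 6.1.** *A regular sequence has a subsequence along which the replica overlaps $(R_{ll'})$ converge in law to $(\varrho(\Upsilon_{ll'}))$, for a nondecreasing function*
$$\varrho=(\bar q^1,\bar q^2,\bar h^1,\bar h^2,\bar\jmath):[0,1]\to\mathbb R_+^5.$$
*Moreover, $\bar\jmath=j$ on $(m_j,m_{j+1})$.*

*Proof.* We first check that $\mathbb E|\log Z-\Phi|\le C\sqrt N$. Given $O$ and the root marks, the fluctuation is $O(1)$ by Section 5.1. The root marks contribute $O(\sqrt{t_N})$, by Gaussian concentration. Finally, $\mathbb E[\log Z\mid O]$ is $CN$-Lipschitz in $O$, by Gaussian interpolation. It is unchanged when a column indexed by $E_1$ changes sign, so concentration on $SO(N)$ applies.

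For any constant $b$, Jensen's inequality gives
$$\delta\,\mathbb E\langle|2^{-i}H_i-b|\rangle\le\log2+\mathbb E\max_\pm\{\log Z(u\pm\delta\mathbf e_i)-\log Z(u)\mp\delta b\}.$$
Choose $b$ so that the two terms have equal means. By (6.1), the right side is at most $t_N(C\delta^2+o(1))$. Letting $N\to\infty$ and then $\delta\downarrow0$, we get $\mathbb E\langle|H_i-\mathbb E\langle H_i\rangle|\rangle=o(t_N)$.

For $i=1,2$, this shows that every limit array has a deterministic diagonal. For $i\ge3$, integration by parts gives the Ghirlanda–Guerra identities
$$\mathbb E[f\psi(R_{1,\ell+1})]=\frac1\ell\,\mathbb Ef\;\mathbb E\psi(R_{12})+\frac1\ell\sum_{l=2}^\ell\mathbb E[f\psi(R_{1l})]$$
in the limit. Here $f$ is a bounded function of the overlaps of $\ell$ replicas and $\psi=(\vartheta_i\cdot R)^{d_i}$. With the constants, these functions span the polynomials, so the identities hold for all bounded $\psi$.

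We now use Panchenko's positivity, ultrametricity and synchronization theory ([Pa1, Chapter 2], [Pa2]; see [OA1, Section 2] for this formulation). It applies to bounded, jointly exchangeable Gram arrays with deterministic diagonals that satisfy these identities. Their off-diagonal entries are nonnegative nondecreasing functions of their sum, and the sum is the cascade array with the same marginal law. This is the asserted representation. The last claim is the invariance of the tree under tilting. ∎

### 6.2 Two stability lemmas

Write $\langle f\rangle_U=\langle fe^U\rangle/\langle e^U\rangle$.

**Lemma 6.2.** *Consider a sequence of random probability measures, functions $U$ of one replica, and arrays $\Xi$ of functions of one or two replicas. Suppose that $(U(\omega^l))_l$ and $\Xi$ converge jointly in law. Suppose also that $U^-$ is uniformly integrable under $\mathbb E\langle\cdot\rangle$, and $U^+$ under $\mathbb E\langle\cdot\rangle_U$. Then $\mathbb E\log\langle e^U\rangle$ and the tilted law of $\Xi$ converge, to limits that depend only on the untilted limit law.*

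*Proof.* If $U$ is bounded, approximate the logarithm and negative powers of $\langle e^U\rangle$ by polynomials. Their expectations are replica averages, so they converge. In general, let $U_M$ be $U$ clipped to $[-M,M]$. Then
$$-\langle(U^--M)^+\rangle\le\langle U-U_M\rangle_{U_M}\le\log\frac{\langle e^U\rangle}{\langle e^{U_M}\rangle}\le\langle U-U_M\rangle_U\le\langle(U^+-M)^+\rangle_U.$$
The difference of the fourth and third terms is the relative entropy of the two tilts. So the truncation error vanishes uniformly as $M\to\infty$, both for the logarithm and, by Pinsker's inequality, for the laws. ∎

**Lemma 6.3.** *Let two Gibbs measures $\langle\cdot\rangle_0,\langle\cdot\rangle_1$ differ only in their Gaussian perturbations. Let $W\ge1$ be a function of the configuration and of $O$, with $\mathbb E\langle e^{cW}\rangle_0\le C$. Suppose the means of the perturbations differ by at most $\varepsilon_NW(\omega)$, and their covariances by at most $\varepsilon_N(W(\omega)+W(\omega'))$, where $\varepsilon_N\to0$.*

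*Then the expected log partition functions differ by $o(1)$. So do the expected Gibbs averages of bounded functions of $O$ and finitely many replicas. Moreover, $W$ is uniformly integrable under $\mathbb E\langle\cdot\rangle_1$.*

*Proof.* Interpolate the means and covariances linearly. Let $\phi_t(f)$ be the expected log partition function at time $t$, with $f$ added to the energy. Integration by parts shows that $\phi_t(f-3t\varepsilon_NW)$ is nonincreasing in $t$ and $\phi_t(f+3t\varepsilon_NW)$ is nondecreasing. Hence
$$\phi_0(f-3\varepsilon_NW)\le\phi_t(f)\le\phi_0(f+3\varepsilon_NW).$$
Taking $f=0$ proves the first claim. In general, Jensen's inequality gives
$$\mathbb E\langle f\rangle_t\le\phi_t(f)-\phi_t(0)\le\log\mathbb E\langle e^{f+3\varepsilon_NW}\rangle_0+o(1).$$
The choice $f=\frac c2(W-M)^+$ gives uniform integrability, uniformly in $t$. The $t$-derivative of a bounded replica average is $O(\varepsilon_N\mathbb E\langle W\rangle_t)=o(1)$. ∎

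### 6.3 Adding and removing coordinates

Choose a fixed number $L$ of coordinates in each of $E_1$ and $E_2$. Let $\eta$ and $\xi$ be the restrictions of $O^Tx_2$ and $Ox_1$ to them.

We may multiply $O$ on the right and on the left by independent Haar rotations of $\mathbb R^{E_1}$ and $\mathbb R^{E_2}$. This changes neither the law of $O$, nor the energy, nor the overlaps. It follows that $\mathbb E\langle e^{c(|\xi|^2+|\eta|^2)}\rangle\le C$. Also, along a subsequence as in Lemma 6.1, the replicas of $\eta$ and $\xi$ converge jointly with the overlaps. Their limits are independent fields with covariances $\bar h^1(\Upsilon)$ and $\bar h^2(\Upsilon)$.

**Lemma 6.4 (filling).** *Let $P$ be a probability measure on a centered sphere in $\mathbb R^L$. Obtain $\mathcal S'$ from $\mathcal S$ by giving the chosen coordinates of $x_1$ an independent spin $\sigma\sim P$ and fields $z$ with path $p$. Remove these coordinates from $E_1$, except possibly those on which $P$ vanishes. Put $U=\sigma\cdot(\eta+z)$. Then, uniformly in $u$,*
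$$\Phi_{\mathcal S'}-\Phi_{\mathcal S}=\mathbb E\log\langle e^U\rangle+o(1)=O(1),$$
*and the replica laws of $\mathcal S'$ agree asymptotically with those under $\langle\cdot\rangle_U$. Along a subsequence as in Lemma 6.1, the difference tends to $L\Psi_P(\bar h^1+p)$. The same holds on side 2, or on both sides at once, in which case the two limits add.*

*Proof.* Let $\zeta_1,\zeta_2$ be the restrictions of $O^T\Pi_2Ox_1$ and $O\Pi_1O^Tx_2$ to the chosen coordinates. Put $W=1+|\xi|^2+|\eta|^2+|\zeta_1|^2+|\zeta_2|^2$. Expanding the definitions shows that filling changes the overlap by at most $C(W(\omega)+W(\omega'))/N$.

The rotation argument gives $\mathbb E\langle e^{cW}\rangle\le C$. This persists after the tilt, with a smaller $c$, by Hölder's inequality and the bound $\langle f\rangle_U\le\langle fe^U\rangle\langle e^{-U}\rangle$ for $f\ge0$. Thus Lemma 6.3 applies with $\varepsilon_N=Ct_N/N$. To identify the limit, apply Lemma 6.2 both to the systems and to cascades whose paths converge to $\varrho$.

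If both sides are filled, the extra interaction between the two new spins is bounded and tends to zero in probability. The recursion (2.2) is additive over independent fields. ∎

**Lemma 6.5 (removal).** *Obtain $\mathcal M$, of dimension $N+K$, from $\mathcal S$ by adjoining $K$ empty coordinates on each side. Let $\xi,\eta$ refer to these coordinates and $\langle\cdot\rangle$ to $\mathcal M$. There is a function $U$, with $U-\xi\cdot\eta\to0$ in probability, such that uniformly in $u$,*
$$\Phi_{\mathcal S}-\Phi_{\mathcal M}=\mathbb E\log\langle e^U\rangle+o(1)=O(1).$$
*The variable $|U|+|\xi|^2+|\eta|^2$ is uniformly integrable before and after the tilt. For continuous $\psi$ and $l\in\{1,2\}$,*
$$\mathbb E\big\langle\psi(R_{1l})(K^{-1}\xi^1\cdot\xi^l-Q^1_{1l})\big\rangle_U\to0,\tag{6.2}$$
*and the same holds for $\eta$ and $Q^2$.*

*Proof.* Write the Haar matrix of $\mathcal M$ in blocks $O_{ij}$, with $O_{22}$ of size $K\times K$. Following [Ne], set
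$$O'=O_{11}+O_{12}(I-O_{22})^{-1}O_{21}.$$
For $v=(I-O_{22})^{-1}O_{21}x$ we have $O(x,v)=(O'x,v)$, so $O'$ is orthogonal. The map $O\mapsto O'$ commutes with left and right multiplication by $O(N)$. Hence $O'$ is Haar, it is independent of $O_{12}$, and it is independent of $O_{21}$. Use $O'$ as the matrix of $\mathcal S$.

We have $\xi=O_{21}x_1$ and $\eta=O_{12}^Tx_2$, so the unperturbed energies differ by
$$U=\eta\cdot(I-O_{22})^{-1}\xi.$$
Put
$$W=1+|\xi|^2+|\eta|^2+|O_{12}^T\Pi_2O'x_1|^2+|O_{21}\Pi_1O'^Tx_2|^2+N\mathbf 1_{\{\|O_{22}\|>1/2\}}.$$
Then $|U|\le CW$, and the two overlaps differ by at most $C(W(\omega)+W(\omega'))/N$. The independence above and the bound $\mathbb P(\|O_{22}\|>1/2)\le Ce^{-cN}$ give an exponential moment for $W$ under the Gibbs measure of $\mathcal S$.

Apply Lemma 6.3 with that measure as $\langle\cdot\rangle_0$ and with $\langle\cdot\rangle_U$ as $\langle\cdot\rangle_1$. This gives the identity and the uniform integrability after the tilt. Before the tilt, uniform integrability follows from the exponential moments of $\xi$ and $\eta$. The $O(1)$ bound follows from $\langle U\rangle\le\log\langle e^U\rangle\le\langle U\rangle_U$.

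Finally, (6.2) holds for $\mathcal S$, because $O_{21}$ is independent of $O'$ and $\mathbb EO_{21}^TO_{21}=KI/(N+K)$. It passes to the tilt by Lemma 6.3. ∎

### 6.4 The upper bound in Theorem 2.3

Fix an admissible pair $(h^1,h^2)$ and $\varepsilon>0$. Refine its grid until every nondecreasing function with values in $[0,\max(a_1,a_2)/\varepsilon]$ is within $\varepsilon$ of a path. By Lemma 5.2, this does not change $\mathsf P$. Then fix a sufficiently large multiple $L$ of $K$, and group the coordinates into blocks of length $L$.

On each side, set $\lceil\varepsilon N/L\rceil$ of these blocks and the leftover coordinates to zero, and let $E_s$ consist of them. This changes the log partition function by at most $C\sqrt\varepsilon N$ for large $N$.

*Step 1: exchanging blocks for spheres.* Consider systems in which each nonempty block is either *original*, with prior $P_s^{\otimes L/K}$ and no field, or *spherical*, with prior $\varpi_L$ and a field path bounded as in Lemma 5.2(3). We claim that, for large $N$, any original block on side $s$ of any such system $\mathcal S$ can be made spherical, with some path $p$, so that the new system $\mathcal S'$ satisfies
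$$V(\mathcal S)\le V(\mathcal S')+L\{D_{P_s}(q^s)-\tfrac12[q^s,p]+C\varepsilon\}.\tag{6.3}$$
Here $C$ depends only on $a_1,a_2$.

Suppose the claim fails along a sequence. Let $u$ attain $V(\mathcal S)$, and let $\mathcal S^0$ be the system with that block emptied. By Lemma 6.4, $(\mathcal S^0,u)$ is regular. Pass to a subsequence as in Lemma 6.1. For each fixed $p$, two applications of Lemma 6.4 give
$$V(\mathcal S)-V(\mathcal S')\le\Phi_{\mathcal S}(u)-\Phi_{\mathcal S'}(u)\to L\{\Psi_{P_s}(\bar h^s)-\Psi_{\varpi_L}(\bar h^s+p)\}.$$
Approximate $\bar h^s$ by a path on the grid, choose $p$ by Lemma 5.2(3), and use (5.6). This gives (6.3), a contradiction.

Now exchange all the original blocks, one at a time. Then remove the perturbation, and make each $E_s$ one further spherical block with zero field. Let $\Phi_*$ be the expected log partition function of the resulting system. The expected log partition function in Theorem 2.3 is at most
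$$\Phi_*-\frac12\sum_{s,i}[q^s,p^{s,i}]+N\sum_sD_{P_s}(q^s)+C\sqrt\varepsilon N.\tag{6.4}$$

*Step 2: the spherical system.* The spherical average of $e^{\sigma\cdot v}$ increases with the radius. Restricting to the shell $a\ell\le|\sigma|^2\le a\ell+1$ gives, for $b>0$ and $v\in\mathbb R^\ell$,
$$\int e^{\sigma\cdot v}d\varpi_\ell\le e^{\frac\ell2(ab-1-\log a)+O(b+\log\ell)}\int e^{\sigma\cdot v-b|\sigma|^2/2}\frac{d\sigma}{(2\pi)^{\ell/2}}.$$
Apply this to every block, with $b^{s,i}=\hat p_0^{s,i}+1/\hat h_0^{3-s}$. These numbers are bounded independently of $L$, so the total error is at most $\varepsilon N$ when $L$ is large. Define
$$B_j=\begin{pmatrix}\operatorname{diag}(b^{1,i}-\hat p_j^{1,i})&-O^T\\-O&\operatorname{diag}(b^{2,i}-\hat p_j^{2,i})\end{pmatrix},\qquad B_j^*=\begin{pmatrix}I/\hat h^2_j&-O^T\\-O&I/\hat h^1_j\end{pmatrix}.$$
All these matrices are positive definite, and $B_0=B_0^*$. Integrating out the spins and using (5.3), we get
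$$\Phi_*\le\frac12\sum_{s,i}(a_sb^{s,i}-1-\log a_s)-\frac12\mathsf T\log\det B+\varepsilon N.$$

The diagonal blocks of $(B_j^*)^{-1}$ are $\hat q^1_jI$ and $\hat q^2_jI$. Concavity of $\log\det$ therefore gives
$$\log\det B_j\le N\log\frac{1-\hat h^1_j\hat h^2_j}{\hat h^1_j\hat h^2_j}+\sum_{s,i}\hat q^s_j\big(b^{s,i}-\hat p^{s,i}_j-1/\hat h^{3-s}_j\big),$$
with equality for $j=0$. By (2.1), the functional $-\mathsf T$ has positive weights at all $j\ge1$, so we may insert this bound. The terms in $b^{s,i}$ cancel, because $\mathsf T\hat q^s=a_s$. With $y=\hat h^1\hat h^2$, what remains is
$$\frac1N\Big(\Phi_*-\frac12\sum_{s,i}[q^s,p^{s,i}]\Big)\le\mathsf T\Big(\frac y{1-y}+\frac12\log\frac y{(1-y)a_1a_2}\Big)+\varepsilon.$$
Now $[q^s,h^s]=\mathsf T\frac y{1-y}$ for each $s$, and $\sum_sS_\circ(q^s)=\frac12\mathsf T\log\frac y{(1-y)^2a_1a_2}$. Hence (6.4) is at most $N(\mathsf P(h^1,h^2)+C\sqrt\varepsilon)$. This proves the upper bound. ∎

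### 6.5 The lower bound in Theorem 2.3

Let $\mathcal S_N$ be the system of the theorem, with no fields. Its empty coordinates are the last coordinates of the blocks and the leftover ones. It suffices to prove
$$\liminf_NK^{-1}\{V(\mathcal S_{N+K})-V(\mathcal S_N)\}\ge\mathsf F(P_1,P_2).\tag{6.5}$$
Let $u$ attain $V(\mathcal S_N)$. Since $t_{N+K}-t_N\to0$, the difference in braces is at least $\Phi_{\mathcal S_{N+K}}(u)-\Phi_{\mathcal S_N}(u)-o(1)$.

Obtain $\mathcal M_N$ from $\mathcal S_N$ as in Lemma 6.5. Then $(\mathcal M_N,u)$ is regular, and $\mathcal S_{N+K}$ arises from $\mathcal M_N$ by filling on both sides. Pass to a subsequence that realizes the lower limit in (6.5) and along which Lemma 6.1 holds for $\mathcal M_N$. By Lemmas 6.4 and 6.5, the left side of (6.5) is at least
$$\Psi_{P_1}(\bar h^1)+\Psi_{P_2}(\bar h^2)-K^{-1}\lim_N\mathbb E\log\langle e^U\rangle.\tag{6.6}$$

Approximate $\varrho$ on the uniform grid $m_j=j/(d+1)$, using the value $\varrho(m_j)$ for $j\ge1$ and zero for $j=0$. Let $h^1,h^2$ be the resulting approximations of $\bar h^1,\bar h^2$. Below, limits of paths are taken as $d\to\infty$.

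*Step 1: the removal term.* Let $y_*=\lim\hat h^1_0\hat h^2_0$. Take $\theta\in(0,1]$ with $\theta^2y_*<1$. Lemma 6.2 applies to $\theta U$, because $\langle(U-M)^+\rangle_{\theta U}$ increases with $\theta$. It also applies to the approximating cascades, whose tilted laws are Gaussian with bounded variances, by (5.5) and (5.1). So (5.4) gives
$$\lim_N\mathbb E\log\langle e^{\theta U}\rangle=-\frac K2\lim_d\mathsf T\log(1-\theta^2\hat h^1\hat h^2)\ge-\frac K2\log(1-\theta^2y_*).$$
The left side is at most $\sup_N\mathbb E\langle U^+\rangle_U<\infty$. Therefore $y_*<1$, and the formula holds at $\theta=1$.

*Step 2: normalization.* Define $q^1,q^2$ from $h^1,h^2$ as in Section 2.3. By (6.2) with $l=1$, (5.5) and Lemma 6.2, we have $q^s(1)\to a_s$.

We can make this an equality. The functions $\phi_s(c)=\mathsf T(\hat h^{3-s}/(1-c\hat h^1\hat h^2))$ are nondecreasing, as their power series show. By (5.1), they are uniformly Lipschitz near $1$. So there is $c\to1$ with $c\,\phi_1(c)\phi_2(c)=a_1a_2$. Multiply $h^{3-s}$ by $a_s/\phi_s(c)$, which tends to $1$. The new paths have the same limits and satisfy $q^s(1)=a_s$.

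*Step 3: consistency.* We claim that
$$q^s\to\bar q^s\quad\text{and}\quad q_{P_s}(h^s)\to\bar q^s\quad\text{in }L^1.\tag{6.7}$$
Both sequences are bounded and monotone, so they have subsequential limits. Let $r$ be such a limit of either one. We first show that
$$\int_0^1\psi(\varrho)\,(r-\bar q^s)=0\quad\text{for every continuous }\psi.$$
For the first sequence, this follows from (6.2) with $l=2$, Lemma 6.2 and (5.5). For the second, note that the blocks of $\mathcal S_{N+K}$ are exchangeable. Its new spin on side $s$ therefore satisfies $\mathbb E\langle\psi(R_{12})(K^{-1}\sigma^1\cdot\sigma^2-Q^s_{12})\rangle\to0$. Lemmas 6.4 and 6.2 transfer this to the cascades.

Neither $q^s$ nor $q_{P_s}(h^s)$ jumps at a level $2\le j\le d$ where $\delta_jh^1=\delta_jh^2=0$. So $r$ is almost everywhere constant on every interval on which $\varrho$ is constant. Hence $r-\bar q^s$ is a measurable function of $\varrho$, and it must vanish. This proves (6.7).

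*Step 4: nondegeneracy.* By Lemma 5.1 and (6.7), there is $c>0$ with $\bar q^s\le a_s-c$ on $[0,1)$. Since $y_*<1$,
$$m_{j+1}(a_s-q^s_j)\le\hat q^s_j\le C\hat h^{3-s}_j\le C\big(h^{3-s}(1)-h^{3-s}_j\big).$$
Passing to the limit gives $\bar h^{3-s}(1)-\bar h^{3-s}(1-)\ge c/C$. Thus $\hat h_d^{3-s}$, and with it $\hat q^s_d\ge\hat h_d^{3-s}$, is bounded away from zero. In particular, $(h^1,h^2)$ is admissible for large $d$.

*Step 5: conclusion.* By Step 4 and Lemma 5.2(1), $S_{P_s}(q^s)$ is attained at a path $h^*$ that is bounded uniformly in $d$. Lemma 5.3, (5.2) and (6.7) give
$$S_{P_s}(q^s)+\tfrac12[q^s,h^s]\le\Psi_{P_s}(h^s)+\tfrac12[q_{P_s}(h^s)-q^s,h^*-h^s]=\Psi_{P_s}(\bar h^s)+o(1).$$
With Step 1, this shows that (6.6) is at least $\limsup_d\mathsf P(h^1,h^2)\ge\mathsf F(P_1,P_2)$. This proves (6.5) and completes the proof of Theorem 2.3. ∎

## Appendix A. Proof of Lemma 5.3

We use the matrix-valued Brascamp–Lieb inequality of [CE]. Let $W$ be a smooth, integrable, positive definite matrix weight on Euclidean space, and put $\Gamma_j=W^{-1}\partial_jW$. Suppose that
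$$-\sum_{j,k}W(\partial_k\Gamma_j)u_j\cdot u_k\ge\sum_jWu_j\cdot u_j$$
for all vectors $u_j$. Then $\int WY\cdot Y\le\sum_j\int W\partial_jY\cdot\partial_jY$ for smooth $Y\in L^2(W)$ with $\int WY=0$.

Let a group act transitively on a finite set $\Sigma$, and let $H_0,H_1$ be independent centered Gaussian fields on $\Sigma$ with invariant laws. Write $\sqrt tH_1(x)+\sqrt{1-t}H_0(x)=g\cdot a(x)$, where $g$ is standard Gaussian and $a$ depends on $t$. We show that $F(t)=\mathbb E\log\sum_xe^{g\cdot a(x)}$ is concave. Let $\operatorname{Var}$ and $\operatorname{Cov}$ refer to the Gibbs measure, and put $Y=g\cdot\partial_ta$. Differentiation and integration by parts give
$$F''=\mathbb E\operatorname{Var}(Y)-\sum_j\mathbb E\operatorname{Var}(\partial_jY).$$

On $\mathbb R^\Sigma$ modulo constants, let $W(g)$ be the bilinear form $\operatorname{Cov}$ multiplied by the Gaussian density. By transitivity, each expected Gibbs weight is $1/|\Sigma|$. Differentiating this in $t$ gives $\int WY=0$. With a tilde denoting Gibbs centering,
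$$\Gamma_ju=\tilde a_j\tilde u-g_ju,\qquad-(\partial_k\Gamma_j)u=\delta_{jk}u+\operatorname{Cov}(a_j,a_k)u+\operatorname{Cov}(u,a_k)a_j.$$
Hence, for independent Gibbs samples $x,x'$,
$$-\sum_{j,k}\operatorname{Cov}\big((\partial_k\Gamma_j)u_j,u_k\big)=\sum_j\operatorname{Var}(u_j)+\frac12\Big\langle\big(\tilde a(x)\cdot\tilde u(x')+\tilde a(x')\cdot\tilde u(x)\big)^2\Big\rangle.$$
The inequality applies and gives $F''\le0$.

Now take the $M$-ary tree of depth $d$, with independent Gaussian energies of variance $2m_j^{-2}\log M$ at depth $j$. As $M\to\infty$, the replica overlaps of this generalized random energy model converge to those of the cascade [BK]. Add the energy $\sigma\cdot z(\alpha)$, where $\sigma\sim P$ and $z$ has path $h$ with $\delta_{d+1}h=0$.

The total covariance is affine in $h$. It is invariant under a group acting transitively on the pairs $(\alpha,\sigma)$. So the expected log partition function is concave in $h$. After we subtract its value at $h=0$, it converges to $K\Psi_P(h)$ by Lemma 6.2. The last increment contributes only the linear term $a\,\delta_{d+1}h/2$. ∎
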